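# Proof of an Energy Gradient Criterion for Parallel Flows, and Its Critical Value

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy gradient parameter $K$ compares the transverse gradient of kinetic energy with the viscous force. From experiments on Poiseuille flows, it has been proposed that every unidirectional parallel flow withstands all disturbances while $K_{\max}$ is below about 385. In this paper a universal criterion of this form is proved, and its constant is located. Every parallel flow without reversal, between walls at rest, is exponentially stable to three-dimensional disturbances of any amplitude if $K_{\max}<2$. This holds for every cross-section, velocity profile and Reynolds number. For monotone decay of energy, the value 2 is optimal when slip is admitted on plane walls, and it cannot be raised above $2\sqrt2$ for no-slip walls. A unidirectional no-slip flow, driven by a steady axial force, is shown to be linearly unstable with $K_{\max}<6.5$. Thus 385 is not a universal stability threshold. If the flow may reverse, linear instability occurs in a plane channel at arbitrarily small $K_{\max}$, and no threshold exists.

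## 1 Introduction

The Reynolds number at which laminar flow breaks down changes from one geometry to another. A local parameter with a single critical value has therefore long been sought. Ryan and Johnson [1] proposed one for pipes. Hanks [2] introduced the ratio $K$ of the transverse gradient of kinetic energy to the viscous force.

Dou [3] based the energy gradient theory on the same ratio. He found $K_{\max}=385$ and $389$ at the measured onset of turbulence in pipe and plane Poiseuille flow. He proposed that this value is common to unidirectional parallel flows, and that below it no disturbance can cause transition. The critical value is taken from experiment and has not been derived [4]. Tao [5] reviews these parameters and criticizes their basis.

Rigorous results for disturbances of arbitrary size come mainly from the energy method. Serrin's universal criteria [6] involve the size of the domain, while sharper limits are computed for one flow at a time [7]. Quartic Lyapunov functionals have recently passed the energy limit for two-dimensional Couette and Poiseuille flow at given periods [8, 9, 10]. To my knowledge, no stability theorem in terms of $K$ alone has been given. Three questions remain:

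(a) *Does a bound on $K_{\max}$, with no other measure of the flow, guarantee stability?*

(b) *If so, how large may the bound be?*

(c) *Does a large $K_{\max}$ force a loss of stability?*

For a class of flows, let $K_E$ be the infimum of $K_{\max}$ over the flows in which some disturbance gains energy. Let $K_L$ be the infimum over the linearly unstable flows. Linear instability implies nonlinear instability [11], so any universal threshold for stability against all disturbances lies between $K_E$ and $K_L$. Table 1 answers (a) and (b). Question (c) is treated in Section 4.4.

| Class of parallel flows | $K_E$ | $K_L$ |
|---|---|---|
| No reversal, no-slip walls | $2\le K_E\le2\sqrt2$ | $2\le K_L<6.5$ |
| No reversal, slip admitted on plane walls | $K_E=2$ | $2\le K_L<6.5$ |
| Reversal admitted, even in a plane channel | $0$ | $0$ |

*Table 1. Universal critical values of $K_{\max}$ (Theorems 1–4).*

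## 2 Mechanism of Flow Stability

Let $x$ be the flow direction. The cross-section $\Omega$ is a bounded connected domain in the $(y,z)$-plane with smooth, nonempty boundary. Either or both of $y,z$ may be periodic, so pipes, annuli, plane channels and rod bundles are included.

The main flow is $U(y,z)\mathbf e_x$ with $U\in C^2(\overline\Omega)$. It is maintained by the steady axial force per unit mass $f=-\nu\Delta U$. It is a *Poiseuille flow* if $f$ is constant, and it has *no reversal* if $U\ge0$.

The walls are at rest and are no-slip unless stated otherwise. On a wall which is a whole plane we also admit Navier's condition $U+\ell\,\partial_nU=0$, with $\ell>0$ and $n$ the outward normal. A disturbance then has zero normal component there, and its tangential components obey the same condition. The union of the slip walls is denoted by $\Gamma$.

The parameter of [2] and of [3, Eq. (9)] is $K=|U||\nabla U|/(\nu|\Delta U|)$. To cover points where this is $0/0$, define $K_{\max}\in[0,\infty]$ as the least constant for which

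$$|U|\,|\nabla U|\le K_{\max}\,\nu\,|\Delta U|\quad\text{on }\overline\Omega. \tag{1}$$

The mechanism is as follows. A disturbance draws energy at a local rate of at most $\frac12|\nabla U|$. Viscosity removes energy, on average, at a rate of at least $\nu(-\Delta U)/U$. The ratio of these two rates is $K/2$. To make this exact, we first show that (1) fixes the sign of the viscous term.

**Lemma 1.** *If $U\ge0$ and $K_{\max}<\infty$, then $\Delta U\le0$.*

*Proof.* Let $S=\{\Delta U>0\}\subset\overline\Omega$. Put $X=U\nabla U$ on $S$ and $X=0$ elsewhere. By (1), $U\nabla U$ vanishes on the relative boundary of $S$, so $X$ is Lipschitz. The wall conditions give $X\cdot n\le0$ on $\partial\Omega$. Hence

$$\int_S\left(|\nabla U|^2+U\Delta U\right)=\int_\Omega\nabla\cdot X\le0 .$$

Both terms on the left are nonnegative. Thus $\nabla U=0$, and therefore $\Delta U=0$, on the open set $S\cap\Omega$. It follows that $S$ is empty. ∎

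The next step is Barta's ground-state argument [12], with the main flow itself as the comparison function. Hardy-type inequalities have been used for other stability problems, for example in [13].

**Lemma 2.** *Let $U\ge0$ and $K_{\max}<\infty$. For every real $\phi\in H^1(\Omega)$ vanishing on the no-slip walls,*

$$\int_\Omega|\nabla U|\,\phi^2\le K_{\max}\,\nu\left(\int_\Omega|\nabla\phi|^2+\frac1\ell\int_\Gamma\phi^2\right). \tag{2}$$

*Proof.* For a positive function $F\in C^2(\overline\Omega)$, integration by parts gives

$$0\le\int_\Omega\Big|\nabla\phi-\phi\frac{\nabla F}F\Big|^2=\int_\Omega|\nabla\phi|^2+\int_\Omega\frac{\Delta F}F\phi^2-\int_\Gamma\frac{\partial_nF}F\phi^2. \tag{3}$$

Take $F=U+\delta$ with $\delta>0$. On $\Gamma$ we have $-\partial_nF/F\le1/\ell$. By Lemma 1 and (1), $U|\nabla U|\le K_{\max}\nu(-\Delta F)$. This proves (2) with the weight $|\nabla U|\,U/(U+\delta)$ on the left. Let $\delta\to0$, noting that $\nabla U=0$ at interior zeros of $U$. ∎

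## 3 Formulation and Theory Description

Let $u=(u_1,v)$ be a solenoidal disturbance, with axial part $u_1$ and transverse part $v=(u_2,u_3)$. It may be periodic in $x$, or have finite energy in the infinite duct. The Reynolds–Orr equation is

$$\frac12\frac d{dt}\|u\|^2=P(u)-\nu D(u),$$

$$P(u)=-\int u_1\,v\cdot\nabla U,\qquad D(u)=\int|\nabla u|^2+\frac1\ell\int_\Gamma|u|^2, \tag{4}$$

where the integrals include the $x$ direction. Weak solutions are required to satisfy the corresponding integrated inequality from $t=0$ and from almost every later time. We say that a flow has *energy growth* if $P(u)>\nu D(u)$ for some admissible $H^1$ field $u$, for some period in $x$.

**Theorem 1.** *Let $U\ge0$ and $K_{\max}<2$. Then every disturbance, of any amplitude, satisfies*

$$\|u(t)\|\le\|u(0)\|\exp\left[-\left(1-\tfrac12K_{\max}\right)\nu\lambda t\right],$$

*where $\lambda>0$ is the lowest eigenvalue of $-\Delta$ on $\Omega$ under the wall conditions for $U$.*

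*Proof.* Use $|u_1||v|\le\frac12|u|^2$, and apply Lemma 2 to each component of $u$ at each $x$:

$$P(u)\le\tfrac12\int|\nabla U|\,|u|^2\le\tfrac12K_{\max}\,\nu D(u).$$

Since $D(u)\ge\lambda\|u\|^2$, the result follows from (4) and Gronwall's inequality. ∎

The hypothesis contains no length scale and no Reynolds number.

The same argument covers shear-driven flows, for which the parameter is defined in [4] as $U^2/(\nu|\nabla U|)$. Let $U\ge0$ be harmonic, with sliding no-slip walls, and let this parameter be at most $K$. Taking $F=(U+\delta)^{1/2}$ in (3) and letting $\delta\to0$ gives $\int|\nabla U|\phi^2\le4K\nu\int|\nabla\phi|^2$. All disturbances therefore decay if $K<\frac12$.

To obtain upper bounds on the critical values, we need to pass to limits in the linear problem. Consider modes $u(y,z)e^{i\alpha x+\sigma t}$ on a fixed cross-section $\Omega_0$, which may now be a torus without walls. Let $\mathcal V$ be the space of complex $H^1$ fields that vanish on the walls and satisfy $i\alpha u_1+\nabla\cdot v=0$. The eigenvalue problem is

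$$\sigma(u,\varphi)+\nu\,a(u,\varphi)+b_U(u,\varphi)=0\quad\text{for all }\varphi\in\mathcal V, \tag{5}$$

where $(\cdot,\cdot)$ is the $L^2$ product and

$$a(u,\varphi)=\int\left(\nabla u:\nabla\bar\varphi+\alpha^2u\cdot\bar\varphi\right),\qquad b_U(u,\varphi)=\int U\left(i\alpha\,u\cdot\bar\varphi+i\alpha\,u_1\bar\varphi_1-v\cdot\nabla\bar\varphi_1\right).$$

The term $v\cdot\nabla U$ has been integrated by parts, so $b_U$ is defined for any bounded $U$. We write $a(u)=a(u,u)$. The following lemma is a standard form of variational convergence.

**Lemma 3.** *Let $\mathcal V_N\subset\mathcal V$ be closed subspaces. Let $a_\infty$ be $a$ plus a bounded nonnegative Hermitian form on $L^2$. Suppose that:*

1. *if $u_N\in\mathcal V_N$ and $u_N\rightharpoonup u$ in $H^1$, along any subsequence, then $\liminf a(u_N)\ge a_\infty(u)$;*
2. *each $\varphi\in\mathcal V$ is the weak limit of some $\varphi_N\in\mathcal V_N$ with $a(\varphi_N)\to a_\infty(\varphi)$;*
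3. *the functions $U_N$ are uniformly bounded and $U_N\to V$ in $L^4$.*

*Then every eigenvalue of (5) for $(\mathcal V,a_\infty,V)$ is a limit of eigenvalues for $(\mathcal V_N,a,U_N)$.*

*Proof.* Let $u_N$ and $\varphi_N$ be as in conditions 1 and 2. Apply condition 1 to $\varphi_N+\tau u_N$, divide by $|\tau|$, and let $\tau\to0$ along the four directions $\pm1,\pm i$. This gives $a(u_N,\varphi_N)\to a_\infty(u,\varphi)$. The embedding $H^1\subset L^4$ is compact, so $U_Nu_N\to Vu$ in $L^2$. Hence

$$b_{U_N}(u_N,\varphi_N)\to b_V(u,\varphi). \tag{6}$$

We have $|b_{U_N}(u,\varphi)|\le C\|u\|_{L^2}\|\varphi\|_{H^1}$. For a large constant $L$, the forms $L(\cdot,\cdot)+\nu a+b_{U_N}$ are therefore uniformly coercive, and so is their limit. Let $T_N$ and $T$ be the corresponding compact solution operators on $L^2$.

If $g_N\rightharpoonup g$ in $L^2$, then $T_Ng_N$ is bounded in $H^1$. By the two limits just proved, its only weak limit point is $Tg$. Thus $T_Ng_N\to Tg$ in $L^2$, which implies $\|T_N-T\|\to0$. An eigenvalue $\sigma$ corresponds to the nonzero eigenvalue $(L-\sigma)^{-1}$ of $T$. Such eigenvalues persist under norm convergence [14, Ch. IV, §3]. ∎

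## 4 Analysis on Channel and Duct Flows

### 4.1 Plane Channel Flow with Slip

**Theorem 2.** *For every $K>2$ there is a flow without reversal, in a plane channel with slip walls, which has $K_{\max}<K$ and energy growth.*

*Proof.* Fix $\kappa\in(1/K,1/2)$. Let the channel be $|y|<h$, with period $2\pi$ in $x$ and $z$. For $\nu<\kappa$ and small $h$, set

$$m^2=\kappa/\nu,\qquad U=(2+\sin z)\cos my,\qquad 1/\ell=m\tan mh .$$

The slip condition holds. Also $-\Delta U\ge(m^2-1)U$ and $|\nabla U|\le1+3m^2h$, so

$$K_{\max}\le\frac{1+3m^2h}{\kappa-\nu}.$$

Choose a smooth periodic $\chi(z)$, concentrated near $z=0$, such that $\int\chi^2\cos z>2\kappa\int\chi^2$. Let $u=(-\psi_z,0,\psi_x)$, where $\psi=n^{-1}\chi(z)\sin n(x+z)$. As $h\to0$,

$$\frac{P(u)-\nu D(u)}{2h}\to\iint\left(-u_1u_3\cos z-\kappa|u|^2-\nu|\nabla u|^2\right)dx\,dz .$$

The first two terms give $\pi\int\chi^2(\cos z-2\kappa)\,dz+O(1/n)$. This is positive for a large integer $n$. Fix $n$, then take $\nu$ small, and finally take $h$ small. ∎

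### 4.2 Flow along a Rod Bundle

**Theorem 3.** *Among flows without reversal along a doubly periodic bundle of no-slip rods:*

*(a) for every $K>2\sqrt2$ there is one with $K_{\max}<K$ and energy growth;*

*(b) there is one with $K_{\max}<6.5$ which is linearly unstable.*

Very thin rods act as a distributed friction, as shown by Cioranescu and Murat [15] and by Allaire [16]. Here the main flow must also satisfy (1) at every point, including points next to the rods. We first construct this flow and then prove the version of their limit that is needed.

**The main flow.** Let $\Omega_0$ be the torus of side $2\pi$ and $V=2+\sin y$. Fix $\nu>0$ and $\mu>1$, and put

$$\kappa=\nu\mu,\qquad\varepsilon=2\pi/N,\qquad q=\mu\varepsilon^2/2\pi .$$

Constants $C,c>0$ below do not depend on $N$.

Let $\xi=(y,z)/\varepsilon$, and let $d(\xi)$ be the distance to $\mathbb Z^2$. Let $G(\xi)$ be a periodic Green function with $\Delta_\xi G=-2\pi$ off the lattice and $G-\log d$ smooth near the lattice points. Let $J(\xi)\ge0$ be periodic, smooth off the lattice, and equal to $d$ for $d\le\frac14$. Then $\Delta_\xi J\ge1/d-C$. Define

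$$w=1+q\,(G-\sqrt\varepsilon\,J).$$

In the variables $y,z$, we have $w\le1+C\varepsilon^2$ and $|\nabla w|\le C\varepsilon/d$. Off the lattice,

$$-\Delta w\ge\mu+\frac{\mu\sqrt\varepsilon}{2\pi}\Big(\frac1d-C\Big)\ge\mu-C\sqrt\varepsilon+c\,\varepsilon^{-1/2}|\nabla w|. \tag{7}$$

The rods are the components of $\{w\le0\}$. Since $w=1+q(\log d+O(1))$, each rod lies between two concentric discs of radii $\rho_\pm=\varepsilon e^{-1/q\pm C}$. Its boundary is smooth and star-shaped, because the radial derivative of $w$ is positive there.

Put $U_N=Vw$ in the fluid and $U_N=0$ in the rods. Then $U_N\ge0$ is uniformly bounded and tends to $V$ in $L^4$. Using (7) and $|V'|,|V''|\le1\le V\le3$, we find in the fluid

$$-\Delta U_N\ge V\left[\mu-1-o(1)+(c\,\varepsilon^{-1/2}-2)|\nabla w|\right],$$

$$U_N|\nabla U_N|\le(1+o(1))\,V\,(1+3|\nabla w|).$$

For large $N$ we have $c\,\varepsilon^{-1/2}-2\ge3(\mu-1)$. Therefore

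$$\limsup_{N\to\infty}K_{\max}(U_N)\le\frac1{\kappa-\nu}. \tag{8}$$

**Lemma 4.** *For every real $\alpha$, the spaces $\mathcal V_N$ of fields in $\mathcal V$ vanishing on the rods satisfy conditions 1 and 2 of Lemma 3, with*

$$a_\infty(u)=a(u)+\mu\int\left(|u_1|^2+2|v|^2\right).$$

*Proof.* Let $B_j$ be the disc of radius $R=\varepsilon^2$ about the $j$th lattice point, with polar coordinates $(r,\theta)$. The total area of these discs tends to zero. The numbers $\Lambda_\pm=\log(R/\rho_\pm)$ satisfy

$$2\pi/\Lambda_\pm=(1+o(1))\,\mu\varepsilon^2. \tag{9}$$

*Condition 1.* By weak lower semicontinuity, the region outside the discs contributes at least $a(u)$ to the lower limit. Inside the discs we treat the real and imaginary parts of $u_N$ separately. We use only that they vanish for $r\le\rho_-$, and that their transverse divergence is bounded in $L^4$. The latter follows from $\nabla\cdot v_N=-i\alpha u_{N,1}$.

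Let $m_j$ be the mean of $u_N$ on $\partial B_j$, and let $Q_j$ be the surrounding square cell. Radial integration and Poincaré's inequality show that $m_j$ differs from the mean over $Q_j$ by at most $C|\log\varepsilon|^{1/2}\|\nabla u_N\|_{L^2(Q_j)}$. Hence, component by component,

$$\sum_j\varepsilon^2|m_j|^2\to\int|u|^2. \tag{10}$$

For the axial component, radial integration from $\rho_-$ gives

$$|m_{j,1}|^2\le\frac{\Lambda_-}{2\pi}\int_{B_j}|\nabla u_{N,1}|^2 .$$

By (9) and (10), this component contributes at least $\mu\int|u_1|^2$.

For the transverse part, write $u_{N,2}+iu_{N,3}=\sum_nF_n(r)e^{in\theta}$ in $B_j$. Then $\int_{B_j}|\nabla v_N|^2\ge2\pi(I_0+I_2)$, where

$$I_n=\int_{\rho_-}^R\Big(|F_n'|^2+\frac{n^2}{r^2}|F_n|^2\Big)r\,dr .$$

As above, $|F_0(R)|^2\le\Lambda_-I_0$. Incompressibility gives a second bound. From $\nabla\cdot v_N=\operatorname{Re}\sum_n(F_n'+nF_n/r)e^{i(n-1)\theta}$ we get

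$$F_0'+\overline{F_2'+2F_2/r}=\frac1\pi\int_0^{2\pi}(\nabla\cdot v_N)\,e^{i\theta}\,d\theta .$$

Integrate this over $\rho_-<r<R$. Use $|F_2(R)|^2\le I_2$, the Cauchy–Schwarz inequality, and $\|r^{-1}\|_{L^{4/3}(B_j)}\le CR^{1/2}$. The result is

$$|F_0(R)|\le(\Lambda_-^{1/2}+1)\,I_2^{1/2}+e_j,\qquad e_j=CR^{1/2}\|\nabla\cdot v_N\|_{L^4(B_j)} .$$

Here $\sum_j\varepsilon^2e_j^2=O(\varepsilon^3)$, and $|F_0(R)|$ is the length of the transverse part of $m_j$. By (9) and (10), each of $2\pi\sum_jI_0$ and $2\pi\sum_jI_2$ has lower limit at least $\mu\int|v|^2$. This proves condition 1.

*Condition 2.* Let $\varphi\in\mathcal V$ be smooth, with value $(c_1,c_2,c_3)$ at the centre of $B_j$. In coordinates centred there, $\varphi e^{i\alpha x}=\operatorname{curl}(Ae^{i\alpha x})$, where

$$(A_2,A_3)=(-z,y)\int_0^1s\,\varphi_1(sy,sz)\,ds,$$

$$\nabla A_1=(i\alpha A_2-\varphi_3,\ i\alpha A_3+\varphi_2),\qquad A_1(0)=0 .$$

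The equation for $A_1$ is solvable because $\varphi e^{i\alpha x}$ is solenoidal. We have $A=A^0+O(r^2)$, with uniformly bounded second derivatives, where

$$A^0=\left(c_2z-c_3y,\ -\tfrac12c_1z,\ \tfrac12c_1y\right).$$

Take a smooth function $\Theta$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put $\eta(r)=\Theta(\log(r/\rho_+)/\Lambda_+)$. Define $\varphi_N$ by subtracting $e^{-i\alpha x}\operatorname{curl}(\eta Ae^{i\alpha x})$ from $\varphi$ in each disc. Then $\varphi_N\in\mathcal V_N$.

The subtracted field is bounded. Its gradient equals $\nabla\operatorname{curl}(\eta A^0)+O(1)$, and the $O(1)$ term is negligible because the discs have vanishing total area. Let $g=\eta'+\frac12(r\eta')'$. The axial component of $\operatorname{curl}(\eta A^0)$ has radial derivative $c_1g$. The transverse part has the compactly supported stream function $\eta A_1^0$, whose Laplacian is $2gA_1^0/r$. Therefore

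$$\int_{B_j}|\nabla\operatorname{curl}(\eta A^0)|^2=2\pi\left(|c_1|^2+2|c_2|^2+2|c_3|^2\right)\int g^2r\,dr,$$

$$\int g^2r\,dr=\frac{\int\Theta'^2+o(1)}{\Lambda_+}.$$

Sum over $j$ and use (9). We obtain $\varphi_N\rightharpoonup\varphi$ and

$$a(\varphi_N)\to a(\varphi)+\big(a_\infty(\varphi)-a(\varphi)\big)\int\Theta'^2 .$$

The integral $\int\Theta'^2$ can be made arbitrarily close to 1, and smooth fields are dense in $\mathcal V$. A diagonal sequence gives condition 2. ∎

*Proof of Theorem 3(a).* Fix $\kappa\in(1/K,1/(2\sqrt2))$. Choose a smooth periodic $\chi(y)$ with $\int\chi^2\cos y>2\sqrt2\,\kappa\int\chi^2$. Take $\alpha=0$ and

$$u=\left(-\sqrt2\,\chi\cos nz,\ \chi\cos nz,\ -n^{-1}\chi'\sin nz\right).$$

Then

$$-b_V(u,u)-\kappa\int\left(u_1^2+2|v|^2\right)=\sqrt2\,\pi\int\chi^2\left(\cos y-2\sqrt2\,\kappa\right)dy+O(n^{-2}),$$

which is positive for large $n$. Fix $n$. Take $\nu$ so small that $\nu a(u)$ is less than this quantity and $\kappa-\nu>1/K$, and set $\mu=\kappa/\nu$.

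We now have $-b_V(u,u)>\nu a_\infty(u)$. By Lemma 4 and (6), the real approximating fields $u_N$ satisfy $P(u_N)>\nu D(u_N)$ for large $N$. By (8), $K_{\max}<K$. ∎

*Proof of Theorem 3(b).* We solve the limit problem by the continued fraction method of Meshalkin and Sinai [17]. Take $\alpha=\frac12$, $u=(\Psi',-i\alpha\Psi,0)$ with $\Psi=\Psi(y)$, and $\sigma=s-2i\alpha$. Problem (5) for $(\mathcal V,a_\infty,V)$ becomes

$$(s+i\alpha\sin y)(\Psi''-\alpha^2\Psi)+i\alpha\sin y\,\Psi=\nu(\partial_y^2-\alpha^2)^2\Psi-\kappa(\Psi''-2\alpha^2\Psi).$$

Put $k_n=n^2+\frac14$ and $\Psi=\sum_ng_ne^{iny}/(k_n-1)$. The equation is then

$$\beta_ng_n=g_{n+1}-g_{n-1},\qquad\beta_n=\frac{4\left[sk_n+\nu k_n^2+\kappa(n^2+\frac12)\right]}{n^2-\frac34}. \tag{11}$$

For $s\ge0$ we have $\beta_0<0$, and $\beta_n\ge c\,n^2$ for $n\ge1$. The continued fractions

$$t_n=\cfrac1{\beta_n+\cfrac1{\beta_{n+1}+\cdots}}\qquad(n\ge1)$$

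converge uniformly in $s\ge0$ and satisfy $0<t_n<1/\beta_n$.

Set $g_0=1$, and for $n\ge1$ set $g_n=-t_ng_{n-1}$ and $g_{-n}=(-1)^ng_n$. This rapidly decreasing sequence solves (11) for $n\ne0$. It solves (11) for $n=0$ exactly when $t_1=|\beta_0|/2$.

For large $s$ we have $t_1<|\beta_0|/2$. Since $t_1>(\beta_1+1/\beta_2)^{-1}$, a root $s>0$ exists if

$$\tfrac12|\beta_0|\left(\beta_1+1/\beta_2\right)<1\quad\text{at }s=0 .$$

At $s=0$, as $\nu\to0$ with $\kappa$ fixed,

$$\beta_0\to-\frac{8\kappa}3,\qquad\beta_1\to24\kappa,\qquad\beta_2\to\frac{72\kappa}{13}.$$

The condition thus holds for small $\nu$ if $32\kappa^2+\frac{13}{54}<1$.

Take $\kappa=0.154$. Then $32\kappa^2<0.7590$, $\frac{13}{54}<0.2408$ and $1/\kappa<6.494$. Fix $\nu$ so small that the root exists and $1/(\kappa-\nu)<6.5$. For large $N$, Lemmas 3 and 4 give an eigenvalue of $U_N$ with positive real part, while (8) gives $K_{\max}<6.5$. ∎

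### 4.3 Plane Channel Flow with Reversal

Consider the profile

$$U_M(y)=\tanh(M\sin\pi y),\qquad M\ge1 .$$

Since $|U_M|\le1$ and $|\sin\pi y|\ge1-\cos^2\pi y$, direct differentiation gives

$$K=\frac{|U_M|\,|\cos\pi y|}{\pi\nu\left(|\sin\pi y|+2M|U_M|\cos^2\pi y\right)}\le\frac{|\cos\pi y|}{\pi\nu\left(1+(2M-1)\cos^2\pi y\right)}\le\frac1{2\pi\nu\sqrt{2M-1}}. \tag{12}$$

In the channel $0<y<1$ there is no reversal. By Theorem 1, this flow is stable to all disturbances at any given Reynolds number once $M$ is large. In the channel $-1<y<1$, the value of $K_{\max}$ is the same but the outcome is different.

**Theorem 4.** *For every sufficiently small $\nu$, the flow $U_M$ in the no-slip channel $|y|<1$ is linearly unstable for all large $M$. Hence linear instability occurs at arbitrarily small $K_{\max}$.*

*Proof.* As $M\to\infty$, $U_M\to\operatorname{sgn}y$ in $L^4$. By Lemma 3 with $\mathcal V_N=\mathcal V$, it suffices to find an unstable eigenvalue for $U=\operatorname{sgn}y$. In unbounded fluid this instability is classical [18, 19]. We derive it in a form that allows for the walls.

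Rescale lengths so that the viscosity is 1 and the walls are at $y=\pm H$, where $H=1/\nu$. For $u=(\Psi',-i\alpha\Psi,0)$, problem (5) reads, in the sense of distributions,

$$(\partial_y^2-\alpha^2)(\partial_y^2-\alpha^2-\sigma)\Psi=i\alpha\left[(U\Psi'-U'\Psi)'-\alpha^2U\Psi\right].$$

At $y=0$ the functions $\Psi$ and $\Psi'$ are continuous. The jump in $\Psi''$ is $-2i\alpha\Psi(0)$, and the jump in $\Psi'''$ is $2i\alpha\Psi'(0)$.

Take $\sigma\ge0$ real and $\Psi(-y)=\overline{\Psi(y)}$. Then $\Psi(0)=X$ and $\Psi'(0)=iY$ with $X,Y$ real, and the jump conditions become

$$\operatorname{Im}\Psi''(0+)=-\alpha X,\qquad\operatorname{Re}\Psi'''(0+)=-\alpha Y. \tag{13}$$

For $y>0$ the solutions are spanned by $e^{\pm\alpha y}$ and $e^{\pm\gamma y}$. Here $\gamma=\gamma_1+i\gamma_2$ satisfies $\gamma^2=\alpha^2+\sigma+i\alpha$ and $\gamma_1>0$, so that $2\gamma_1\gamma_2=\alpha$.

For $H=\infty$, the decaying solutions satisfy $\Psi''=-(\alpha+\gamma)\Psi'-\alpha\gamma\Psi$. Then (13) is the system

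$$\alpha(1-\gamma_2)X-(\alpha+\gamma_1)Y=0,\qquad\alpha(\alpha\gamma_1+\gamma_1^2-\gamma_2^2)X-\alpha\gamma_2Y=0 .$$

Its determinant is

$$\alpha\gamma_1\left[(\alpha+\gamma_1)^2-3\gamma_2^2\right].$$

At $\sigma=0$, both $\gamma_1$ and $\gamma_2$ behave like $\sqrt{\alpha/2}$ as $\alpha\to0$. The determinant is therefore negative for a small fixed $\alpha>0$. It is positive at some large $\sigma=\sigma_1$.

For finite $H$, add the terms $e^{-\alpha(H-y)}$ and $e^{-\gamma(H-y)}$. Because $\gamma\ne\alpha$, the conditions $\Psi(H)=\Psi'(H)=0$ determine their coefficients. These are exponentially small in $H$ relative to the other two, uniformly for $0\le\sigma\le\sigma_1$. The real determinant of (13) is thus continuous in $\sigma$ and converges uniformly to the one above. For large $H$ it has a zero in $(0,\sigma_1)$. The last assertion follows from (12). ∎

### 4.4 Poiseuille Flows

We now take $f$ constant and turn to question (c). Let $Re_0$ be the energy limit of the circular pipe, based on the radius and the centreline velocity. Its published numerical value is $81.49$ [7].

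**Theorem 5.** *(a) Poiseuille flow in a convex no-slip duct has energy growth whenever $K_{\max}>4Re_0/(3\sqrt3)\approx62.7$.*

*(b) Poiseuille flow in a concentric annulus can be monotonically stable to all disturbances while $K_{\max}$ is arbitrarily large.*

*Proof.* (a) Write $U=fW/\nu$, where $f>0$ and $-\Delta W=1$. Let $W_m=\max W$, and let $\rho$ be the inradius. In a convex plane domain, Payne's inequalities [20] state that $|\nabla W|^2\le2(W_m-W)$ and $W_m\le\rho^2/2$. Hence

$$K_{\max}=\frac f{\nu^2}\max\left(W|\nabla W|\right)\le\frac f{\nu^2}\Big(\frac{2W_m}3\Big)^{3/2}\le\frac{f\rho^3}{3\sqrt3\,\nu^2}.$$

The Poiseuille flow $U_0$ in an inscribed circular pipe, with the same $f$, therefore has Reynolds number $f\rho^3/(4\nu^2)>Re_0$. So some disturbance $u$ in that pipe gains energy from $U_0$.

The difference $U-U_0$ is harmonic in the disc, so its average over rotations is constant. Its contribution to $P$ thus averages to zero over the rotations of $u$, and is nonnegative for at least one of them. That rotated field, extended by zero, gains energy from $U$.

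(b) On $\delta<r<1$ take $f=4\nu^2$, so that

$$U=\nu\left[1-r^2-(1-\delta^2)\frac{\log r}{\log\delta}\right],\qquad0\le U\le\nu .$$

The lowest Dirichlet eigenvalue of the unit disc exceeds 4. Hence

$$P(u)=\int U\,u\cdot\nabla u_1\le\nu\|u\|\,\|\nabla u\|\le\tfrac12\nu D(u)$$

for every $\delta$. At $r=2\delta$, however, $K\sim\log2/(8\delta\log^2\delta)$, which tends to infinity as $\delta\to0$. ∎

## 5 Comparison with Experiments

Table 2 sets the universal bound beside the values for the two flows used in [3].

| Flow | Theorem 1 | Energy limit of this flow [7] | Observed transition [3, 21] |
|---|---|---|---|
| Pipe Poiseuille | 2 | 15.7 | 385 |
| Plane Poiseuille | 2 | 19.1 | 389 |

*Table 2. Values of $K_{\max}$. The energy limits are converted from the published Reynolds numbers 81.49 and 49.6.*

For these two flows the classical energy limits are larger than the bound of Theorem 1. The gain is that a single pointwise test covers all sections and all profiles without reversal. Theorems 2 and 3 show how little its constant can be improved.

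The test also applies at arbitrarily large Reynolds number, as (12) shows for flattened profiles. This agrees qualitatively with the observation that flattening the profile can relaminarize pipe flow [22].

The results do not contradict the measurements in Table 2. They concern the extension of those measurements to all parallel flows. The examples in Sections 4.1–4.3 use a nonuniform axial force, as any profile other than the Poiseuille profile must when the walls are at rest. Their instability means that the laminar state is lost, and it is not claimed that the resulting motion is turbulent.

Three matters are left open: the exact no-slip value of $K_E$ in $[2,2\sqrt2]$, the exact value of $K_L$, and the best constants when only a uniform pressure gradient is allowed.

## 6 Conclusions

1. A universal energy gradient criterion holds. Every parallel flow without reversal between walls at rest, with $K_{\max}<2$, is exponentially stable to disturbances of any amplitude.

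2. For monotone decay of energy, the constant 2 is optimal when slip is admitted on plane walls. For no-slip walls it is optimal within a factor $\sqrt2$.

3. The universal threshold for stability of unidirectional no-slip flows is at least 2 and less than 6.5. The value 385 is not such a threshold.

4. The absence of reversal is essential. Without it, plane channel flows are linearly unstable at arbitrarily small $K_{\max}$.

5. For Poiseuille flow in convex ducts, the loss of monotone stability always occurs between $K_{\max}=2$ and $63$. For general ducts, no value of $K_{\max}$ forces a loss of stability.
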